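# A Short Proof of the Optimal Space Lower Bound for Second Moment Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braverman and Zamir proved that approximating the second frequency moment of an insertion-only stream of length $n$ within a factor $1\pm\varepsilon$ takes $\Omega(\varepsilon^{-2}\log(\varepsilon^2 n))$ bits, for all $\varepsilon=\Omega(1/\sqrt n)$. We give a short, self-contained proof that uses no communication complexity. It consists of a telescoping sum of entropies, one application of the chain rule for relative entropy, and a count of equal pairs.

## 1. Introduction

The second frequency moment of a stream over a finite universe $U$ is $F_2=\sum_{x\in U}f_x^2$, where $f_x$ is the number of occurrences of $x$. For streams of length $n$ with $|U|=\mathrm{poly}(n)$, Alon, Matias and Szegedy [1] compute a $(1\pm\varepsilon)$-approximation in $O(\varepsilon^{-2}\log n)$ bits. For twenty years the best lower bound without deletions was $\Omega(\log n+\varepsilon^{-2})$ [1, 9]. Braverman and Zamir [4] closed the gap with the following theorem and a matching algorithm.

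**Theorem 1.** *Fix $\varepsilon_0<1$. Let $n$ be sufficiently large, let $|U|\ge 8n^2$, and let $\varepsilon\le\varepsilon_0$ satisfy $\varepsilon=\Omega(1/\sqrt n)$. Suppose that on every stream in $U^n$, a one-pass algorithm outputs a $(1\pm\varepsilon)$-approximation to $F_2$ with probability at least $2/3$. Then it uses*
$$\Omega\big(\varepsilon^{-2}\log(2+\varepsilon^2n)\big)$$
*bits of memory.*

This is the main theorem of [4] (Theorem 5.1), where it is proved for $|U|>n^3$. The "$2+$" keeps the bound meaningful when $\varepsilon=\Theta(1/\sqrt n)$. Some upper limit on $\varepsilon$ is necessary, since the output $0$ is correct when $\varepsilon=1$.

**Previous proofs.** The proof in [4] has four stages.

1. It imports the optimal information lower bound for multiparty AND, proved through Hellinger distance [2, 6].
2. It transfers that bound to a product distribution.
3. It takes a direct sum over the universe, with truncation and padding of the sets, to get a lower bound for a game called Exam Disjointness.
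4. It embeds this game in the stream at many scales, and adds the scales using sliding intervals averaged over offsets.

The only other proof we know is by Swartworth, Woodruff and Zhou [8], who also obtain a dependence on the failure probability. They follow the same framework, but start from the "mostly disjointness" bound of Kamath, Price and Woodruff [7] and add an amplification step.

**What is new.** Our contribution is a simpler proof, which imports no lower bound.

- Stages 1–3, including the imported theorem, are replaced by a direct calculation on the stream (Lemma 3). We plant a repeated string using fair coins and bound the relative entropy of the unplanted run with respect to the planted run. In this direction, the chain rule involves only the algorithm's behavior on uniform input.
- The accounting in stage 4 becomes a telescoping sum along the binary expansion of the current time (Lemma 2).

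Section 6 gives two short extensions, to small failure probability and to universes of size $n$.

**What is borrowed.** The shape of the hard input comes from [4]: a uniform background, a repeated string whose length depends on the scale, and a final "exam" that repeats the string. So does the idea of adding information across scales, which has a precursor in [3]. The observation that it suffices to plant in about half of the players is from [7], and was applied to $F_2$ in [8].

## 2. Setup

Logarithms are base 2, and $D(\cdot\|\cdot)$ denotes relative entropy. Applied to random variables, it refers to their laws. We use Hoeffding's inequality and these textbook facts [5]:

- data processing for $I$ and $D$, the chain rule for $D$, and convexity of $D$;
- $I(W;Y)=\mathbb E_{w\sim W}\,D\big((Y\mid W=w)\,\|\,Y\big)$;
- $\sum_i I(W_i;Y)\le I(W_1,\dots,W_m;Y)$ when the $W_i$ are independent;
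- Pinsker's inequality, in the form $D(p\|q)\ge 2(p(E)-q(E))^2$ for every event $E$.

An algorithm with $S$ bits of memory first draws a random variable $R$, independent of the stream. It specifies the initial memory state and, for each time step, an update rule $\{0,1\}^S\times U\to\{0,1\}^S$. Thus randomness and the clock are free. A *configuration* is the pair consisting of $R$ and the current memory state. The output is a possibly randomized function of the final configuration.

Let $N$ be the power of two with $n/4<N\le n/2$. Feed the algorithm independent uniform items $X=(X_1,\dots,X_N)$, and let $M_j$ be its configuration after $j$ items. Then $M_0,\dots,M_N$ is a Markov chain. Since $M_0$ determines $R$, we have $H(M_j\mid M_0)\le S$.

A *scale* is a number $t\in\{1,2,4,\dots,N/2\}$. At scale $t$, cut the positions $(0,N]$ into $t$ equal intervals, called *blocks*. For a block $B=(a,c]$ with midpoint $b$, define
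$$J_B=I\big(X_{(a,b]};\,M_c\mid M_a\big).$$
This is how much the algorithm remembers about the first half of the block at the end of the second half. Let $\bar J_t$ be the average of $J_B$ over the $t$ blocks of scale $t$.

We show that $\sum_t\bar J_t\le 2S$ for every algorithm, while a correct algorithm has $\bar J_t=\Omega(\varepsilon^{-2})$ at about $\log(\varepsilon\sqrt n)$ scales.

## 3. The scales share the memory

**Lemma 2.** $\sum_t\bar J_t\le 2S$.

*Proof.* Let $B=(a,c]$ have midpoint $b$, and let $j\in(b,c]$. Given $M_a$, the sequence $X_{(a,b]}\to M_b\to M_j\to M_c$ is a Markov chain. Hence
$$J_B\le I(M_b;M_j\mid M_a)=H(M_j\mid M_a)-H(M_j\mid M_b).\tag{1}$$

Now fix $j\in(0,N]$ and consider the blocks, of all scales, whose second half contains $j$. Their first halves partition $(0,j-1]$ according to the binary expansion of $j-1$. For example, when $j-1=8+2+1$ they are $(0,8]$, $(8,10]$ and $(10,11]$. So the sum of (1) over these blocks telescopes:
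$$\sum_{B:\ j\text{ in the second half of }B}J_B\ \le\ H(M_j\mid M_0)-H(M_j\mid M_{j-1})\ \le\ S.$$
Average over $j$. A block of scale $t$ is counted for a $1/(2t)$ fraction of all $j$, so the left side averages to $\frac12\sum_t\bar J_t$. ∎

## 4. A forgetful algorithm misses a planted string

Fix a scale $t$, and cut the first half of each block into $m$ *windows* of length $d$, where $2tmd=N$. Draw $Z\in U^d$ uniformly, independently of $X$ and $R$. Form $X'$ from $X$ by the following rule.

> Independently in each block, with probability $1/2$, overwrite one uniformly chosen window with $Z$.

Let $M'_N$ be the configuration after reading $X'$.

**Lemma 3.** $D\big((Z,M_N)\,\|\,(Z,M'_N)\big)\le \dfrac tm\,\bar J_t$.

*Proof.* For distributions $p,q$ and their average $r=(p+q)/2$, expanding the logarithms gives the standard identity $D(q\|p)=D(p\|r)+D(q\|r)+2D(r\|p)$. In particular,
$$D\Big(p\,\Big\|\,\frac{p+q}2\Big)\le D(q\|p).\tag{2}$$

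Consider a block $B=(a,c]$, and let $W_1,\dots,W_m$ be the contents of its windows in $X$. Start the algorithm at time $a$ in configuration $s$. Let $p_s$ be the law of its configuration at time $c$ when the block is uniform. Let $q_{s,i,z}$ be that law when window $i$ equals $z$ and the rest of the block is uniform.

Given $Z=z$, the configurations at the block boundaries form a Markov chain in each of the two runs, with the same initial law. The transition across $B$ is $p_s$ on input $X$. On input $X'$ it is $\mathbb E_i\,(p_s+q_{s,i,z})/2$, with $i$ uniform in $\{1,\dots,m\}$.

By data processing, it suffices to bound the divergence between the two joint laws of $Z$ and all boundary configurations. The chain rule writes this as a sum with one term per block, where expectations are taken in the *unplanted* run. In that run, $Z$ is uniform and independent of $M_a$, just as each $W_i$ is. So, with $s\sim M_a$ and an independent uniform $z$, the term for $B$ is
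$$
\begin{aligned}
\mathbb E_{s,z}\,D\Big(p_s\,\Big\|\,\mathbb E_i\,\frac{p_s+q_{s,i,z}}2\Big)
&\le \mathbb E_i\,\mathbb E_{s,z}\,D(q_{s,i,z}\,\|\,p_s)\\
&=\frac1m\sum_{i=1}^m I(W_i;M_c\mid M_a)\ \le\ \frac{J_B}m .
\end{aligned}
$$
The first inequality uses convexity and (2). The last holds because the windows are independent given $M_a$ and together form the first half of $B$. Summing over the $t$ blocks proves the lemma. ∎

## 5. Proof of Theorem 1

**Parameters.** Let $\gamma$ be the least power of two, allowing negative exponents, with $\gamma\ge 20\varepsilon/(1-\varepsilon)$. Then $\gamma=\Theta(\varepsilon)$. Take any power of two $t$ with
$$\max(32,\,2\gamma^2)\le t\le\gamma\sqrt N,\tag{3}$$
and set
$$k=\frac t\gamma,\qquad d=\frac N{k^2},\qquad m=\frac t{2\gamma^2}.$$
These are powers of two, and each is at least $1$ by (3). Also $2tmd=N$, so $t$ is a scale and Lemma 3 applies.

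**Two streams.** Extend both $X$ and $X'$ by $k$ copies of $Z$, and then by fresh uniform items up to length $n$. There is room because $kd=N/k\le n-N$. For any stream of length $n$,
$$F_2=n+\#\{\text{ordered pairs of distinct positions holding equal items}\}.$$

The unplanted stream is built from at most $n$ independent uniform items. They are distinct except with probability at most $n^2/(2|U|)\le1/16$. When they are distinct, $F_2$ equals
$$F:=n+dk(k-1)\le n+N<5N.$$

In the planted stream, the number $K$ of overwritten windows is $\mathrm{Binomial}(t,1/2)$. By Hoeffding's inequality, $K\ge t/4$ except with probability at most $e^{-t/8}<1/32$. Each of the $d$ coordinates of $Z$ is written in $k+K$ positions. So when $K\ge t/4$,
$$F_2\ \ge\ n+d(k+K)(k+K-1)\ \ge\ F+2dkK\ \ge\ F+\frac{\gamma N}2.\tag{4}$$
This exceeds $(1+\gamma/10)F\ge\frac{1+\varepsilon}{1-\varepsilon}F$.

**Each scale costs $\Omega(\varepsilon^{-2})$.** Let $E$ be the event that the output is at most $(1+\varepsilon)F$. By correctness, $E$ has probability at least $\frac23-\frac1{16}$ on the unplanted stream and at most $\frac13+\frac1{16}$ on the planted stream. These bounds differ by $5/24$.

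The two outputs are obtained from $(Z,M_N)$ and $(Z,M'_N)$ by the same randomized map. Pinsker's inequality, data processing and Lemma 3 therefore give
$$\frac1{12}\ \le\ D\big((Z,M_N)\,\|\,(Z,M'_N)\big)\ \le\ \frac tm\,\bar J_t\ =\ 2\gamma^2\bar J_t.\tag{5}$$

**Summing the scales.** Let $L$ be the number of powers of two satisfying (3). By Lemma 2 and (5),
$$S\ \ge\ \frac{L}{48\gamma^2}.$$
We have $\gamma=O(1)$ and $\gamma\sqrt N\ge10\varepsilon\sqrt n$, so $L\ge\log(\varepsilon\sqrt n)-O(1)$. This proves the theorem for $\varepsilon\ge C/\sqrt n$, where $C$ is a large enough constant.

If $\varepsilon<C/\sqrt n$, the algorithm also gives a $(1\pm C/\sqrt n)$-approximation, so $S=\Omega(n)$ by the case just proved. As $\varepsilon=\Omega(1/\sqrt n)$, this is the claimed bound. ∎

## 6. Two extensions

Neither extension is needed for Theorem 1, and both use Lemmas 2 and 3 unchanged.

The first gives the dependence on the failure probability found in [8]. There it is stated for universe size $n$ and stream length $\mathrm{poly}(n)$. Here we keep the conventions of Theorem 1.

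**Corollary 4.** *In Theorem 1, suppose the failure probability is at most $\delta\le1/3$, where $\lambda:=\log(1/\delta)\le\varepsilon\sqrt n$. Then*
$$S=\Omega\Big(\frac{\lambda}{\varepsilon^2}\log\frac{2\varepsilon\sqrt n}{\lambda}\Big).$$

*Proof.* For bounded $\lambda$ this follows from Theorem 1, so assume $\lambda\ge\max(12,\gamma^2)$. Use only the powers of two $t$ in $[4\lambda,\,10\varepsilon\sqrt n]$. They satisfy (3), and there are at least $\lfloor\log(2\varepsilon\sqrt n/\lambda)\rfloor\ge1$ of them.

For such $t$, the event $E$ has unplanted probability $\alpha\ge1/2$ and planted probability $\beta\le\delta+e^{-t/8}\le2\sqrt\delta$. By data processing, the divergence in (5) is at least
$$\alpha\log(1/\beta)-1\ \ge\ \lambda/4-3/2\ \ge\ \lambda/8.$$
Hence $\bar J_t\ge\lambda/(16\gamma^2)$, and Lemma 2 finishes the proof. ∎

**Corollary 5.** *Theorem 1 holds whenever $|U|\ge n$.*

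*Proof.* Only the count of accidental collisions changes. Condition on which windows are overwritten. Each of the two streams then consists of independent uniform items $Y_i$, with $Y_i$ written in a fixed number $w_i$ of positions. Put $G=\sum_iw_i^2$. In the unplanted stream $G=F$. In the planted stream, the calculation in (4) gives $G\ge F+\gamma N/2$ when $K\ge t/4$. In both,
$$F_2=G+2\sum_{i<j}w_iw_j\,\mathbf 1[Y_i=Y_j].$$

The indicators are pairwise independent. So $F_2$ has mean $\mu(G)=G+(n^2-G)/|U|$ and variance at most $2G^2/|U|\le2\mu(G)^2/n$. Put $\eta=8/\sqrt n$. By Chebyshev's inequality, $F_2\in(1\pm\eta)\mu(G)$ except with probability at most $1/32$.

We have $\mu(F)\le F+n<9N$, and $\mu$ has slope at least $1/2$. Thus $G\ge F+\gamma N/2$ implies $\mu(G)>(1+\gamma/36)\mu(F)$. Now take $\gamma$ to be the least power of two with
$$1+\frac\gamma{36}\ \ge\ \frac{(1+\varepsilon)(1+\eta)}{(1-\varepsilon)(1-\eta)}.$$
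Since $\eta=O(\varepsilon)$, we still have $20\varepsilon\le\gamma=O(\varepsilon)$.

Let $E$ be the event that the output is at most $(1+\varepsilon)(1+\eta)\mu(F)$. Its probability is again at least $\frac23-\frac1{16}$ on the unplanted stream and at most $\frac13+\frac1{16}$ on the planted stream. The rest of Section 5 applies unchanged. ∎
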